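\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hsex}{h_{\mathsf{sex}}}

\begin{document}

\title[Symbolic extensions of smooth lattice systems]{Symbolic extensions of smooth lattice systems over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Downarowicz--Newhouse conjecture, with the optimal entropy bound, for infinite lattice systems. Let $X$ be a compact invariant set of solutions of a finite-range $C^r$ equation, $r>1$, on a countable amenable group, and let $\Lambda$ be the logarithm of the Fuglede--Kadison determinant of the linearized equation. If $\Lambda$ is bounded below by $c$, then $X$ has a symbolic extension with entropy function $h+(\Lambda-c)/(r-1)$. This applies, with $c=0$, to every $C^r$ coupled map lattice. The main tool is a covering estimate whose constants do not depend on the dimension.
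\end{abstract}

\maketitle

\section{Motivation}

The abstract theory of symbolic extensions of amenable group actions is now complete. Downarowicz and Zhang described such extensions in terms of entropy structures \cite{DZ1} and proved the tail variational principle \cite{DZ2}. The one restriction they had to impose on the group, the comparison property, has been removed by Glasner and Liu \cite{GL}.

For $\Z$-actions, the principal use of this theory is to show that smoothness permits coding over a finite alphabet. For larger groups the corresponding question about manifolds is essentially empty. As is pointed out in \cite{DZ2}, a $C^1$ action on a compact manifold has zero entropy as soon as the group contains $\Z$ with infinite index. The smooth systems in which such groups do have positive entropy are infinite-dimensional: they carry a copy of a manifold at each site, and neighboring sites are tied by a smooth relation. Coupled map lattices are the standard example. In this paper we show that the theorem on symbolic extensions of $C^r$ maps holds for these systems, over every amenable group and with the same constant.

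\section{Introduction and statements of the main results}

Let $G$ be a countably infinite amenable group, acting on $(\R^q)^G$ by the shifts $(gx)_{g'}=x_{g'g}$. For a real $r>1$ put $\ell=\lceil r\rceil-1$. A map is of class $C^r$ if its derivatives of order $\ell$ are locally $(r-\ell)$-H\"older. For integer $r$ this is slightly weaker than the usual requirement.

\begin{definition}
Let $S\subset G$ be finite and let $F:(\R^q)^S\to\R^q$ be of class $C^r$. A \emph{$C^r$ system} with equation $F$ is a nonempty compact shift-invariant set $X\subset(\R^q)^G$ such that
$$F_g(x):=F\bigl((x_{sg})_{s\in S}\bigr)=0\qquad(x\in X,\ g\in G).$$
\end{definition}

For a finite nonempty $\Phi\subset G$, let $D_\Phi(x)$ be the derivative of $(F_g)_{g\in\Phi}$ at $x$, and let $J_\Phi=\det(D_\Phi D_\Phi^*)^{1/2}$ be its Jacobian. On the simplex $\M(X,G)$ of invariant measures we define
\begin{equation}\label{Lambda}
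\Lambda(\mu)=\inf_\Phi\frac1{|\Phi|}\int\log J_\Phi\,d\mu\ \in[-\infty,\infty).
\end{equation}
This is the logarithm of the Fuglede--Kadison determinant of the linearized equation (Lemma \ref{det}). We call the system \emph{nondegenerate} if $\Lambda$ is bounded below.

A \emph{symbolic extension} of $X$ is a factor map $\pi:Y\to X$, where $Y$ is a subshift over a finite alphabet. We write $h$ for the entropy function and put $h^\pi(\mu)=\sup\{h(\mu'):\pi\mu'=\mu\}$.

\begin{theorem}\label{main}
Let $X$ be a $C^r$ system, $1<r<\infty$, and suppose that $\Lambda\ge c$ for some $c\in\R$. Then $X$ has finite entropy and admits a symbolic extension $\pi$ with
$$h^\pi(\mu)=h(\mu)+\frac{\Lambda(\mu)-c}{r-1}\qquad\text{for every }\mu\in\M(X,G).$$
\end{theorem}

Nondegeneracy cannot be dropped (Example \ref{degenerate}), but it is automatic for evolution equations. Let $H$ be a finite or countable amenable group, $S_0\subset H$ a finite set and $M\subset\R^q$ a nonempty compact set. Let $\varphi:(\R^q)^{S_0}\to\R^q$ be a $C^r$ map with $\varphi(M^{S_0})\subset M$. The map
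$$f:M^H\to M^H,\qquad f(x)_i=\varphi\bigl((x_{si})_{s\in S_0}\bigr),$$
is called a \emph{$C^r$ coupled map lattice}. Local rules on a closed manifold are included, by means of an embedding and a tubular retraction. The bi-infinite orbits of $f$ form the \emph{space-time system} $X_f\subset M^{H\times\Z}$. It is a $C^r$ system over $H\times\Z$, with equation $x_{(i,n+1)}-\varphi((x_{(si,n)})_{s\in S_0})=0$.

\begin{theorem}\label{lattice}
For every $C^r$ coupled map lattice, $1<r<\infty$, we have $\Lambda\ge0$, and $X_f$ has a symbolic extension with $h^\pi=h+\Lambda/(r-1)$. For every $H$ and every integer $r\ge2$ the coefficient $1/(r-1)$ is optimal. For every $H$ there is a $C^1$ lattice with no symbolic extension.
\end{theorem}

No hyperbolicity or weak coupling is assumed. When $H$ is trivial, $\Lambda$ is the sum of the positive Lyapunov exponents (Example \ref{thouless}), so in general it plays the role of that sum per site.

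The same estimate controls the topological tail entropy $h^*$ and the tail entropy function $u_1$, whose definition is recalled below. Let $\Lambda_*$ be the largest lower semicontinuous function below $\Lambda$.

\begin{theorem}\label{tail}
For a nondegenerate $C^r$ system, $h+\Lambda/(r-1)$ is upper semicontinuous and
$$u_1\le\frac{\Lambda-\Lambda_*}{r-1},\qquad h^*(X,G)\le\frac{\sup(\Lambda-\Lambda_*)}{r-1}.$$
If $\Lambda$ is continuous, or if $F$ is $C^\infty$, then $X$ is asymptotically $h$-expansive and has a principal symbolic extension.
\end{theorem}

Here is what was known. Buzzi \cite{Buz} deduced from Yomdin's theory \cite{Y} that $C^\infty$ maps of compact manifolds are asymptotically $h$-expansive, so they have principal symbolic extensions \cite{BFF}. Downarowicz and Newhouse \cite{DN} found $C^1$ maps without symbolic extensions and conjectured that $C^r$ maps with $r\ge2$ always have them. This was proved for the interval \cite{DM}, for surfaces \cite{Bur2} and for diffeomorphisms in dimension three \cite{BL}. In 2026 Luo and Yang \cite{LY} proved it in every finite dimension, with the coefficient $1/(r-1)$ for $1<r\le2$, and Tang and Li \cite{TL} obtained this coefficient for all $r>1$. Their formula is the case $H=\{e\}$ of Theorem \ref{lattice}. We know of no earlier result of this kind for smooth systems on an infinite lattice.

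Our proof shares its outer scheme with those two papers. Measuring local entropy by the small singular values of the linearized orbit equations is the idea of \cite{LY}. The passage from scale $\rho$ to scale $\rho^{1+\gamma}$ by means of Taylor polynomials, and the summation over scales, appear in \cite{TL}. However, the passage in \cite{TL} rests on composing the map along orbit segments, on the Yomdin--Gromov lemma in a fixed dimension, and on factorizing a banded matrix. These tools are not available here. There need not be a time direction, the matrices are not banded, and the F\o lner sets may be arbitrarily large compared with $1/\rho$.

The new ingredient is Proposition \ref{cover}, which performs this passage with constants independent of the dimension. Its main difficulty is that having few small singular values is an algebraic condition of very high degree. We replace that condition by the solvability of a few random linear systems, which has bounded degree.

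\section{Preliminaries}

\subsection{Entropy structure}
We use the following results. Every action $(X,G)$ has a principal zero-dimensional extension $\pi':X'\to X$ \cite{H}. By the Abramov--Rokhlin formula \cite{WZ}, it satisfies $h(\mu')=h(\pi'\mu')$ for all $\mu'\in\M(X',G)$.

Assume that the entropy is finite, and let $(\CP_k)_{k\ge1}$ be a refining sequence of clopen partitions of $X'$. The functions $h_0=0$ and $h_k(\mu')=h_{\mu'}(\CP_k,G)$ form an \emph{entropy structure} of $X'$, and $h_{k'}-h_k$ is upper semicontinuous for $k'\ge k$. A function $E$ is a \emph{superenvelope} if every $E-h_k$ is nonnegative and upper semicontinuous. An entropy structure of $X$ is a sequence whose lift to $X'$ is uniformly equivalent to $(h_k)$, and superenvelopes on $X$ lift to superenvelopes on $X'$. For an entropy structure of $X$, put $\theta_k=h-h_k$, and let $u_1$ be the decreasing limit of the upper semicontinuous envelopes of the $\theta_k$.

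\begin{theorem}[\cite{DZ1,DZ2,GL}]\label{seet}
Let $(X,G)$ be an action of a countable amenable group with finite entropy.
\begin{enumerate}
\item A function equals $h^\pi$ for some symbolic extension $\pi$ if and only if it is a finite affine superenvelope.
\item We have $h^*(X,G)=\max u_1$. If this number is zero, then $X$ has a principal symbolic extension.
\end{enumerate}
\end{theorem}

In \cite{DZ1,DZ2} the extensions are constructed when $G$ is residually finite or has the comparison property. By \cite{GL}, every countable amenable group has this property. We need the preprint \cite{GL} only when $G$ is neither residually finite nor subexponential, and without it our theorems hold with the quasi-symbolic extensions of \cite{DZ1}.

\subsection{Singular values}
On $\R^n$ we write $|v|$ for the Euclidean norm, $\|v\|=|v|/\sqrt n$, and $\|v\|_\infty$ for the maximum norm. Cubes are closed and parallel to the axes. We identify $\R^I$, for $I\subset\{1,\dots,n\}$, with a coordinate subspace, and $v_I$ is the projection of $v$ to it.

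For a matrix $A$, let $N(A,t)$ be the number of eigenvalues of $AA^*$ in $[0,t^2]$, counted with multiplicity. By the min--max principle,
\begin{equation}\label{weyl}
N(A+A',t)\le N(A,t+t')+\#\{\text{singular values of $A'$ above }t'\}.
\end{equation}
We need the restricted invertibility theorem of Bourgain and Tzafriri, in the form due to Spielman and Srivastava, for projections only.

\begin{theorem}[\cite{SS}]\label{ri}
Let $\Pi$ be an orthogonal projection of rank $d\ge1$ in $\R^n$, and let $0<\beta<1$. There is a set $I$ with $|I|\ge\lfloor(1-\beta)^2d\rfloor$ such that $|\Pi\xi|\ge\beta\sqrt{d/n}\,|\xi|$ for all $\xi\in\R^I$.
\end{theorem}

\subsection{The determinant}
Let $X$ be a $C^r$ system. Multiplying $F$ by a cutoff function, we may assume that it has compact support. The derivative of $(F_g)_{g\in G}$ at $x\in X$ is an operator $D_x$ on $\ell^2(G,\R^q)$, whose norm is at most some $B\ge1$ independent of $x$. The matrix $D_\Phi D_\Phi^*$ is the compression of $D_xD_x^*$ to $\Phi$.

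For a continuous function $\phi$ on $[0,B]$, let $\hat\phi(x)$ be the trace of the $(e,e)$ block of $\phi((D_xD_x^*)^{1/2})$. By polynomial approximation, $\hat\phi$ is continuous. The formula $\int\phi\,d\nu_\mu=\int\hat\phi\,d\mu$ defines a measure $\nu_\mu$ of mass $q$ on $[0,B]$, which depends continuously and affinely on $\mu$. Part (2) of the next lemma is a version of a formula of Li and Thom \cite{LT}.

\begin{lemma}\label{det}
Let $\Phi$ run through a F\o lner sequence.
\begin{enumerate}
\item If $\mu$ is ergodic and $t,\eps>0$, then
$$\mu\{x:N(D_\Phi(x),t)\le|\Phi|(\nu_\mu[0,t]+\eps)\}\to1.$$
\item For every invariant $\mu$,
$$\Lambda(\mu)=\int\log\tau\,d\nu_\mu(\tau)=\lim\frac1{|\Phi|}\int\log J_\Phi\,d\mu.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Uniformly in $x$ we have
\begin{equation}\label{trace}
\operatorname{tr}\phi\bigl((D_\Phi D_\Phi^*)^{1/2}\bigr)=\sum_{g\in\Phi}\hat\phi(gx)+o(|\Phi|).
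\end{equation}
Indeed, for $\phi(\tau)=\tau^{2j}$ the diagonal blocks of $(D_\Phi D_\Phi^*)^j$ and $(D_xD_x^*)^j$ agree at every $g$ with $(S^{-1}S)^jg\subset\Phi$. The general case follows by approximation. Now (1) follows from the mean ergodic theorem, applied to a continuous $\phi\ge1_{[0,t]}$ whose integral is close to $\nu_\mu[0,t]$.

For $t>0$, the function $\Phi\mapsto\int\log\det(1+t^{-2}D_\Phi D_\Phi^*)\,d\mu$ is nonnegative, monotone and invariant. It is strongly subadditive by Koteljanskii's inequality for principal minors \cite{HJ}. So its normalized limit equals its normalized infimum \cite{DFR}. With \eqref{trace} this gives
$$\inf_\Phi\frac1{|\Phi|}\int\log\det(t^2+D_\Phi D_\Phi^*)\,d\mu=\int\log(t^2+\tau^2)\,d\nu_\mu(\tau),$$
where the infimum is also a limit. Taking the infimum over $t$ proves the first equality in (2). The same formula bounds the upper limit in (2) by $\Lambda(\mu)$, and the lower limit is at least $\Lambda(\mu)$ by \eqref{Lambda}.
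\end{proof}

For $0<t<1$ put $\Lambda_t(\mu)=\int\log\max(\tau,t)\,d\nu_\mu(\tau)$. These functions are continuous and affine, and they decrease to $\Lambda$ as $t\to0$. If $\Lambda\ge c$, then with $\Delta=q\log B-c$ we have $\int\log^+(1/\tau)\,d\nu_\mu\le\Delta$. Therefore
\begin{equation}\label{budget}
\Lambda_t(\mu)-\Lambda(\mu)=\int\log^+\frac t\tau\,d\nu_\mu\le\Delta,\qquad\nu_\mu[0,t]\le\frac\Delta{\log(1/t)}.
\end{equation}

\section{A covering lemma for polynomial maps}

The following lemma belongs to the circle of Vitushkin's covering bound and Yomdin's quantitative Sard theorem (see \cite{YC}). What matters to us is that $n$ enters the bound only through its ratio to $K$.

\begin{lemma}\label{poly}
Let $1\le K\le n$ and $T=\{z\in\R^K:Q_i(z)\le0\text{ for }1\le i\le n'\}$, where the $Q_i$ are polynomials and $Q_1(z)=|z|^2-R^2$. Let $y:\R^K\to\R^n$ and $P:\R^n\to\R^n$ be polynomial maps such that the $Q_i$, $y$ and $P\circ y$ have degree at most $d$. Let $0<\delta\le\rho$ and $\eta>0$. Suppose that for every $z\in T$,
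\begin{equation}\label{hyp}
\|y(z)\|<\rho,\qquad\|P(y(z))\|<\eta,\qquad N\bigl(DP(y(z)),\eta/\delta\bigr)\le k.
\end{equation}
Then $y(T)$ can be covered by $\bigl(C_0d(n+n')/K\bigr)^{3K}(\rho/\delta)^k$ cubes of side $\delta$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Conditions \eqref{hyp} are open. So they hold on the compact set $T'=\{Q_i\le c_i\text{ for all }i\}$ whenever the $c_i>0$ are small. For $\xi\in\R^K$ and sets $\CA\subset\{1,\dots,n'\}$, $J\subset\{1,\dots,n\}$ with $|\CA|+|J|\le K$, consider the following equations in $(z,\lambda)\in\R^K\times\R^{\CA\sqcup J}$:
\begin{equation}\label{lagrange}
Q_i(z)=c_i\ \ (i\in\CA),\qquad\sum_{i\in\CA}\lambda_i\nabla Q_i(z)+\sum_{j\in J}\lambda_j\nabla y_j(z)=\xi.
\end{equation}
By the theorems of Sard and Fubini, we can fix $(c_i)$ and $\xi$ with two properties. First, each system \eqref{lagrange} is regular, so it defines a manifold of dimension $|J|$ (possibly empty). Let $V_{\CA,J}$ be the part of this manifold where $z\in T'$. Second, for almost every $\theta\in[0,\delta)^n$ and for $\CA,J$ of any size, each point $(c_\CA,v)$ with $v\in\theta_J+\delta\Z^J$ is a regular value of $(Q_\CA,y_J)$.

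Take such a $\theta$ and a cube of the grid $\theta+\delta\Z^n$ which meets $y(T)$. Minimize $\langle\xi,z\rangle$ over those $z\in T'$ for which $y(z)$ lies in this cube. At a minimum point, let $\CA$ be the set of active constraints $Q_i\le c_i$, and let $J$ be the set of $j$ with $y_j(z)\in\theta_j+\delta\Z$. The corresponding gradients are independent. Hence $|\CA|+|J|\le K$, and \eqref{lagrange} holds for some $\lambda$. The point $y(z)$ belongs to $2^{|J|}\le2^K$ cubes of the grid. So the number of cubes meeting $y(T)$ is at most $2^K$ times the total number, over all $\CA$ and $J$, of points of $V_{\CA,J}$ with $y_J\in\theta_J+\delta\Z^J$. By the area formula, the average of this bound over $\theta$ is
\begin{equation}\label{average}
2^K\sum_{\CA,J}\delta^{-|J|}\int_{V_{\CA,J}}|dy_J|.
\end{equation}
Here $dy_J=\bigwedge_{j\in J}dy_j$, and for $J=\emptyset$ the integral means the cardinality.

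Fix $\CA$ and $J$, and put $j=|J|$. Define $\Theta:\R^n\to\R^{2n}$ by $\Theta(v)=(v/\rho,P(v)/\eta)$, and let $\Psi=\Theta\circ y$. By \eqref{hyp}, all singular values of $D\Theta(y(z))$ are at least $1/\rho$, and all but $k$ of them are at least $1/\delta$. So $D\Theta$ multiplies $j$-dimensional volumes by at least $\delta^{-j}(\delta/\rho)^k$. The Cauchy--Binet formula then gives, on $V_{\CA,J}$,
$$\delta^{-j}|dy_J|\le(\rho/\delta)^k\sum_{I\subset\{1,\dots,2n\},\,|I|=j}|d\Psi_I|.$$

The map $\Psi_I$ takes values in the ball of radius $\sqrt{2n}$ in $\R^j$, whose volume is at most $(Cn/K)^K$ for an absolute constant $C$. Almost every fiber of $\Psi_I$ consists of nondegenerate solutions of a square system of at most $2K$ equations of degree at most $d$. By B\'ezout's theorem it has at most $d^{2K}$ points. Thus $\int|d\Psi_I|\le d^{2K}(Cn/K)^K$, and this also covers $j=0$. There are at most $(2en/K)^K$ sets $I$ and at most $(e(n+n')/K)^K$ pairs $(\CA,J)$. Substituting in \eqref{average} ends the proof.
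\end{proof}

\section{The dimension-free covering estimate}

Call a map $F:\R^n\to\R^n$ \emph{$B$-local} if each component depends on at most $B$ variables, each variable enters at most $B$ components, and each component has $C^r$ norm at most $B$.

\begin{prop}\label{cover}
Fix $B,L\ge1$ and $0<\gamma\le\frac1{10}\min(1,r-1)$. For every sufficiently large $a$, and every $n$ sufficiently large in terms of $a$, the following holds with
$$\rho=e^{-a},\qquad\sigma=\rho^{\,r-1-5\gamma}.$$
Let $F:\R^n\to\R^n$ be $B$-local, and let $Z$ be a subset of a cube of side $\rho$ such that every $y\in Z$ satisfies
$$F(y)=0,\qquad N(DF(y),\rho^\gamma)\le Ln/a,\qquad N(DF(y),\sigma)\le k.$$
Then $Z$ can be covered by $\exp(\gamma ak+na^{-1/5})$ cubes of side $\rho^{1+\gamma}$.
\end{prop}

The first term of the exponent is the cost of $k$ free directions. The second will be summable over scales. Applying Lemma \ref{poly} with $K=n$ would produce an error of order $n$ at every scale, so we first have to reduce the number of variables.

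\begin{proof}
Below, $C$ denotes constants which depend only on $r,B,L,\gamma$. So do the lower bounds imposed on $a$. Since $\sigma\le\rho^\gamma$, we may assume that $k\le Ln/a$. After a translation, $0\in Z\subset[-\rho,\rho]^n$.

Let $P$ be the Taylor polynomial of $F$ of degree $\ell$ at $0$. Put $A=DF(0)$ and $R(y)=P(y)-Ay$. By locality, for $y,y'$ in the box $\Omega=[-2\rho,2\rho]^n$,
\begin{gather}
\|P(y)-F(y)\|_\infty\le C\rho^r,\qquad\|DP(y)-DF(y)\|_\op\le C\rho^{r-1},\label{taylor}\\
\begin{gathered}
\|DP(y)-DP(y')\|_\op\le C\|y-y'\|_\infty,\\
\|DP(y)-DP(y')\|_{\mathrm{HS}}\le C|y-y'|,
\end{gathered}\label{lip}
\end{gather}
where HS is the Hilbert--Schmidt norm. In particular $\|DP\|_\op\le C$ and $\|DR\|_\op\le C\rho$ on $\Omega$.

Let $U$ be the spectral subspace of $A^*A$ corresponding to $[0,\rho^{2\gamma}]$, and let $\Pi$ be the orthogonal projection onto $U$. Then $\dim U\le Ln/a$, and there is a matrix $A^+$ with
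$$A^+A=1-\Pi,\qquad\|A^+\|_\op\le\rho^{-\gamma}.$$
We also fix the parameters
$$b=\lceil2r\rceil,\quad\beta=a^{-5/4},\quad m=\lceil a^{1/2}\rceil,\quad\sigma'=\rho^{2\gamma}\sigma,\quad W=\rho^{-\gamma}/\sigma.$$
For large $a$ we have $(C\rho^{1-\gamma})^b\le\rho^r$.

\medskip\noindent\emph{Step 1: the set $Z$ lies close to a surface parametrized by $U$.}
Let $\kappa:\R^n\to\Omega$ be the nearest point projection, which truncates each coordinate. For $u\in U$ define
$$\psi_0(u)=0,\qquad\psi_{i+1}(u)=\kappa\bigl(u-A^+R(\psi_i(u))\bigr),\qquad\psi=\psi_b.$$
The map $A^+R$ is $C\rho^{1-\gamma}$-Lipschitz on $\Omega$ for the norm $\|\cdot\|$. By induction, each $\psi_i$ is $2$-Lipschitz.

Let $y\in Z$ and $u=\Pi y$. Then $y=u+A^+P(y)-A^+R(y)$, and $\|P(y)\|\le C\rho^r$ by \eqref{taylor}. Hence
\begin{equation}\label{iterate}
\|u-A^+R(\psi_i(u))-y\|\le C\rho^{1-\gamma}\|\psi_i(u)-y\|+C\rho^{r-\gamma}.
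\end{equation}
Since $\kappa$ is $1$-Lipschitz and fixes $y$, the point $\bar y=\psi(\Pi y)$ satisfies
\begin{equation}\label{close}
\|\bar y-y\|\le C\rho^{r-\gamma},\qquad\|P(\bar y)\|\le C\rho^{r-\gamma}.
\end{equation}

The right-hand side of \eqref{iterate} is always at most $C\rho^{\min(2,r)-\gamma}$. A coordinate which gets truncated differs from the same coordinate of $y$ by more than $\rho$. So at each of the $b$ stages at most $n/a$ coordinates are truncated. Call the list of these coordinates, with their signs, the \emph{pattern} of $y$. There are at most $\exp(Cn\log a/a)$ patterns.

Given a pattern, perform the iteration by setting the listed coordinates equal to $\pm2\rho$ and leaving the others alone. This defines a polynomial map $\psi^\circ$ of degree at most $C$. Consider the \emph{pattern inequalities}, which say that at each stage the listed coordinates are $\ge2\rho$ or $\le-2\rho$, as prescribed, and the others lie in $[-2\rho,2\rho]$. They are at most $2bn$ polynomial inequalities in $u$ of degree at most $C$, and where they hold we have $\psi^\circ=\psi$.

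Finally, put $\Sigma=\psi(\{u\in U:\|u\|\le\rho\})\subset\Omega$. We claim that there is a set $\Sigma_0\subset\Sigma$ with $|\Sigma_0|\le e^{Cn}$ such that
\begin{equation}\label{net}
\text{each $y\in\Sigma$ has some $y_0\in\Sigma_0$ with }\|DP(y)-DP(y_0)\|_\op\le\sigma'.
\end{equation}
Let $\tau=\sigma'/C$, with $C$ from \eqref{lip}. The ball $\{u\in U:\|u\|\le\rho\}$ is covered by $(1+2\rho/\tau)^{Ln/a}\le e^{Cn}$ balls of $\|\cdot\|$-radius $\tau$. Their images under $\psi$ lie in balls of radius $2\tau$. By comparing volumes, each such ball in $\R^n$ is covered by $C^n$ cubes of side $\tau$. It remains to pick a point of $\Sigma$ in each cube which meets $\Sigma$.

\medskip\noindent\emph{Step 2: a test which forces few small singular values.}
For $y_0\in\Sigma_0$ and $I\subset\{1,\dots,n\}$, consider the quadratic form $|DP(y_0)^*\xi|^2$ on $\R^I$. Let $V(y_0,I)\subset\R^I$ be its spectral subspace corresponding to $[0,(2\sigma')^2]$.

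Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in $\R^n$. Let $V$ be a subspace of dimension at least $\beta n$. Bounding the Gaussian density by its maximum, we see that the projections of all the $g_i$ to $V$ have length at most $4\rho^\gamma\sqrt n$ with probability at most
$$\bigl(C\rho^\gamma/\sqrt\beta\bigr)^{\beta nm}\le\exp\bigl(-\tfrac12\gamma a^{1/4}n\bigr).$$
There are at most $2^ne^{Cn}$ pairs $(y_0,I)$. So for large $a$ and then large $n$ we can fix $g_1,\dots,g_m$ with $\|g_i\|\le2$ and with the following property:
\begin{itemize}
\item[$(*)$] whenever $\dim V(y_0,I)\ge\beta n$, the projection of some $g_i$ to $V(y_0,I)$ has length greater than $4\rho^\gamma\sqrt n$.
\end{itemize}

We say that $w_1,\dots,w_m\in\R^n$ are \emph{witnesses} for $(y,I)$ if
\begin{equation}\label{test}
\|w_i\|\le W,\qquad\|(DP(y)w_i-g_i)_I\|\le\rho^\gamma\qquad(1\le i\le m).
\end{equation}
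We claim that if $y\in\Sigma$ and $(y,I)$ has witnesses, then
\begin{equation}\label{sound}
N(DP(y),\sigma')\le n-|I|+\beta n.
\end{equation}
Suppose not. Then $|DP(y)^*\xi|\le\sigma'|\xi|$ on a subspace whose intersection with $\R^I$ has dimension at least $\beta n$. Take $y_0$ from \eqref{net}. By the min--max principle, $\dim V(y_0,I)\ge\beta n$. Every unit vector $\xi\in V(y_0,I)$ satisfies $|DP(y)^*\xi|\le3\sigma'$. So for each $i$,
$$|\langle\xi,g_i\rangle|\le|\langle DP(y)^*\xi,w_i\rangle|+\rho^\gamma\sqrt n\le(3\sigma'W+\rho^\gamma)\sqrt n=4\rho^\gamma\sqrt n.$$
This contradicts $(*)$.

\medskip\noindent\emph{Step 3: the points $\bar y$ have witnesses depending on few variables.}
Let $y\in Z$. By \eqref{taylor}, $\|DP(y)-DF(y)\|_\op\le\sigma/4$. By \eqref{lip} and \eqref{close}, the number of singular values of $DP(\bar y)-DP(y)$ above $\sigma/4$ is at most $Cn(\rho^{r-\gamma}/\sigma)^2\le\beta n$. Thus \eqref{weyl} gives
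$$N(DP(\bar y),\sigma/2)\le k+\beta n\le n/2.$$
Apply Theorem \ref{ri} to the spectral projection of $DP(\bar y)DP(\bar y)^*$ corresponding to $(\sigma^2/4,\infty)$. We obtain a set $I$ with
\begin{equation}\label{size}
n-|I|\le k+4\beta n
\end{equation}
such that $|DP(\bar y)^*\xi|\ge\frac13\beta\sigma|\xi|$ for $\xi\in\R^I$. By duality there are vectors $w_i$ with $\|w_i\|\le6/(\beta\sigma)\le W/2$ such that $\zeta_i=DP(\bar y)w_i-g_i$ vanishes on $I$.

For $y'\in\R^n$, $v\in U$ and $\zeta\in\R^{I^c}$ define
$$\omega_{i,0}=0,\qquad\omega_{i,j+1}=v+A^+\bigl(g_i+\zeta-DR(y')\,\omega_{i,j}\bigr),$$
and write $\omega_i(y',v,\zeta)=\omega_{i,b}$. This is a polynomial map of degree at most $C$. For $(y',v,\zeta)=(\bar y,\Pi w_i,\zeta_i)$ the recursion is a contraction with ratio $C\rho^{1-\gamma}$, and $w_i$ is its fixed point. Hence
$$\|\omega_i(\bar y,\Pi w_i,\zeta_i)-w_i\|\le\rho^rW\le\rho.$$
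So the vectors $\omega_i(\bar y,\Pi w_i,\zeta_i)$ are witnesses for $(\bar y,I)$.

\medskip\noindent\emph{Step 4: counting.}
Put $\delta=\rho^{1+\gamma}/3$ and $\eta=\rho^{r-2\gamma}/3$, so that $\eta/\delta=\sigma'$. Fix a pattern and a set $I$ satisfying \eqref{size}. There are at most $\exp(Cn\log a/a)$ such pairs. Take the variables
$$z=(u,v_1,\zeta_1,\dots,v_m,\zeta_m),\qquad u,v_i\in U,\quad\zeta_i\in\R^{I^c}.$$
After adding dummy variables, their number is $K=\lceil Cna^{-1/2}\rceil\le n$. Put $y(z)=\psi^\circ(u)$. Let $T$ be the set of $z$ in a large ball which satisfy:
\begin{itemize}
\item $\|u\|\le\rho$ and the pattern inequalities;
\item $\|P(y(z))\|\le\eta/2$;
\item the vectors $\omega_i(y(z),v_i,\zeta_i)$ are witnesses for $(y(z),I)$.
\end{itemize}
After squaring the norms, these are at most $Cn$ polynomial inequalities of degree at most $C$. By Steps 1 and 3, if the ball is large enough, then each $\bar y$ with $y\in Z$ belongs to one of the sets $y(T)$.

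For $z\in T$ we have $y(z)\in\Sigma$. So $\|y(z)\|<3\rho$, and \eqref{sound} and \eqref{size} give $N(DP(y(z)),\eta/\delta)\le k+5\beta n$. Lemma \ref{poly} covers $y(T)$ by
$$\exp(Cna^{-1/2}\log a)\,(9\rho^{-\gamma})^{k+5\beta n}$$
cubes of side $\delta$. Summing over patterns and sets $I$, we cover all the points $\bar y$ by $\exp(\gamma ak+Cna^{-1/4})$ cubes of side $\delta$.

By \eqref{close}, a point $y\in Z$ differs from $\bar y$ by more than $\delta$ in at most $Cn\rho^{2(r-1-2\gamma)}\le n/a^2$ coordinates. Specify these coordinates and, for each of them, one of at most $3\rho^{-\gamma}$ intervals of length $3\delta$ covering $[-\rho,\rho]$. This can be done in at most $e^{Cn/a}$ ways. Together with the cube containing $\bar y$, these data place $y$ in a cube of side $3\delta=\rho^{1+\gamma}$. Since $Ca^{-1/4}+C/a\le a^{-1/5}$ for large $a$, the proof is complete.
\end{proof}

\section{Entropy below a fixed scale}

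\begin{theorem}\label{estimate}
Let $X$ be a nondegenerate $C^r$ system, and let $0<t<1$ and $\eps>0$. There is $\rho_0>0$ with the following property. Let $\pi':X'\to X$ be an extension, and let $\CP$ be a finite Borel partition of $X'$ such that on each atom the coordinate $(\pi'x')_e$ stays in a cube of side $\rho_0$. Then for every $\mu'\in\M(X',G)$ and $\mu=\pi'\mu'$,
\begin{equation}\label{key}
h(\mu)\le h_{\mu'}(\CP,G)+\frac{\Lambda_t(\mu)-\Lambda(\mu)}{r-1}+\eps.
\end{equation}
\end{theorem}

\begin{proof}
All terms of \eqref{key} respect the ergodic decomposition, so we may assume that $\mu'$ is ergodic. With $\Delta$ from \eqref{budget}, choose $\gamma$ as in Proposition \ref{cover} and so small that
$$c_\gamma=\frac{1+\gamma}{(1-\gamma)(r-1-5\gamma)}\qquad\text{satisfies}\qquad\Bigl(c_\gamma-\frac1{r-1}\Bigr)\Delta\le\frac\eps2.$$

For a finite $\Phi\subset G$ put $n=q|\Phi|$ and $\Phi^\circ=\{g\in\Phi:Sg\subset\Phi\}$. Let $F^\Phi$ be the self-map of $(\R^q)^\Phi=\R^n$ whose $g$th component is $F_g$ for $g\in\Phi^\circ$ and zero otherwise. These maps are $B$-local for some $B$ independent of $\Phi$. For $x\in X$ and $\tau\ge0$ we have $F^\Phi(x|_\Phi)=0$ and
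\begin{equation}\label{trunc}
N(DF^\Phi(x|_\Phi),\tau)=N(D_{\Phi^\circ}(x),\tau)+q|\Phi\setminus\Phi^\circ|.
\end{equation}

Put $L=\Delta/\gamma+1$ and
$$a_j=(1+\gamma)^ja_0,\qquad\rho_j=e^{-a_j},\qquad\sigma_j=\rho_j^{\,r-1-5\gamma}.$$
We take $a_0$ so large that Proposition \ref{cover} applies to every $a\ge a_0$, and that $\sigma_0\le t^{1/\gamma}$ and $q\sum_ja_j^{-1/5}\le\eps/2$. This defines $\rho_0$, independently of $\mu'$.

Fix an integer $p\ge1$ and $\eps'>0$, and let $\Phi$ run through a F\o lner sequence. Call $x\in X$ \emph{good} if for all $j<p$,
$$N(DF^\Phi(x|_\Phi),\rho_j^\gamma)\le\frac{Ln}{a_j},\qquad N(DF^\Phi(x|_\Phi),\sigma_j)\le|\Phi|(\nu_\mu[0,\sigma_j]+\eps').$$
By Lemma \ref{det}(1), \eqref{budget} and \eqref{trunc}, the measure of the set of good points tends to $1$.

Write $\CP^\Phi=\bigvee_{g\in\Phi}g^{-1}\CP$. On an atom of $\CP^\Phi$, the vector $x|_\Phi$, where $x=\pi'x'$, stays in a cube of side $\rho_0$. Apply Proposition \ref{cover} successively for $j=0,\dots,p-1$. For large $\Phi$, the good points of the atom are covered by at most $\exp(|\Phi|\,\Gamma)$ cubes of side $\rho_p$, where
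$$\Gamma=\sum_{j<p}\Bigl(\gamma a_j(\nu_\mu[0,\sigma_j]+\eps')+qa_j^{-1/5}\Bigr).$$
Let $Y(x')$ be one of these cubes containing $x|_\Phi$ if $x$ is good, and a dummy symbol otherwise. Then $H(Y\,|\,\CP^\Phi)\le|\Phi|\,\Gamma+\log2$.

Let $\CQ$ be a finite partition of $\R^q$ whose boundary is null for the law of $x_e$. We view it also as a partition of $X$ and of $X'$. The entropy $h(\mu)$ is the supremum of $h_\mu(\CQ,G)$ over such partitions. For $g\in\Phi$, the cube $Y$ determines the atom containing $x_g$, unless $x$ is not good or $x_g$ is within $\rho_p$ of the boundary of $\CQ$. By Fano's inequality,
$$\limsup_\Phi\frac1{|\Phi|}H(\CQ^\Phi\,|\,Y)\le\alpha_p,$$
where $\alpha_p$ depends only on $p,\CQ,\mu$ and tends to $0$ as $p\to\infty$. Therefore $h_\mu(\CQ,G)\le h_{\mu'}(\CP,G)+\Gamma+\alpha_p$. Let $\eps'\to0$, then $p\to\infty$, and take the supremum over $\CQ$. We get
\begin{equation}\label{sum}
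h(\mu)\le h_{\mu'}(\CP,G)+\int\sum_{j:\,\sigma_j\ge\tau}\gamma a_j\ d\nu_\mu(\tau)+\frac\eps2.
\end{equation}

The inner sum vanishes for $\tau>\sigma_0$. For $0<\tau\le\sigma_0$ it is a geometric sum over those $j$ for which $a_j\le\log(1/\tau)/(r-1-5\gamma)$. So it is at most
$$\frac{1+\gamma}{r-1-5\gamma}\log\frac1\tau\le c_\gamma\log\frac t\tau,$$
because $\tau\le t^{1/\gamma}$. By \eqref{budget}, $\nu_\mu$ has no atom at $0$, and the integral in \eqref{sum} is at most $c_\gamma(\Lambda_t(\mu)-\Lambda(\mu))$. The choice of $\gamma$ now gives \eqref{key}.
\end{proof}

\section{Proofs of the main theorems}

We recall each statement briefly before proving it.

\medskip\noindent\textbf{Theorem \ref{main}.} \emph{If $\Lambda\ge c$, then $X$ has finite entropy and a symbolic extension with $h^\pi=E:=h+(\Lambda-c)/(r-1)$.}

\begin{proof}
By Theorem \ref{estimate} and \eqref{budget}, $h$ is bounded. So the entropy is finite, and $E$ is a finite affine function with $E\ge h$.

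Let $\pi':X'\to X$ be a principal zero-dimensional extension with entropy structure $(h_k)$. We regard $h$, $\Lambda$, $\Lambda_t$ and $E$ as functions on $\M(X',G)$. Fix $k\ge0$. Given $t$ and $\eps$, Theorem \ref{estimate} provides $k'\ge k$ with
\begin{equation}\label{theta}
h-h_{k'}\le\frac{\Lambda_t-\Lambda}{r-1}+\eps.
\end{equation}
Consequently,
$$E-h_k\ \le\ (h_{k'}-h_k)+\frac{\Lambda_t-c}{r-1}+\eps\ \le\ (h-h_k)+\frac{\Lambda_t-c}{r-1}+\eps.$$
The function in the middle is upper semicontinuous, and the one on the right tends pointwise to $E-h_k$ as $t,\eps\to0$. So $E-h_k$ is an infimum of upper semicontinuous functions, and $E$ is a superenvelope on $X'$.

By Theorem \ref{seet}(1), $X'$ has a symbolic extension with entropy function $E$. Every invariant measure on $X$ lifts to $X'$, and $E$ takes the same value on all its lifts. Composing with $\pi'$ gives the required extension of $X$.
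\end{proof}

The next lemma is our criterion for nondegeneracy.

\begin{lemma}\label{triangular}
Suppose that there are a homomorphism $\chi:G\to\R$ and an element $s_*\in S$ with $\chi(s)<\chi(s_*)$ for all other $s\in S$. If the partial derivative $\partial_{s_*}F$ satisfies $|\det\partial_{s_*}F|\ge e^c$ on $X$, then $\Lambda\ge c$.
\end{lemma}

\begin{proof}
Consider the square submatrix of $D_\Phi(x)$ formed by the columns in $s_*\Phi$. Its block at $(g,s_*g')$ vanishes unless $g'=g$ or $\chi(g')<\chi(g)$. So it is block triangular, and its determinant has modulus at least $e^{c|\Phi|}$. By the Cauchy--Binet formula, $J_\Phi\ge e^{c|\Phi|}$.
\end{proof}

\noindent\textbf{Theorem \ref{lattice}.} \emph{A $C^r$ coupled map lattice has a symbolic extension with $h^\pi=h+\Lambda/(r-1)$. The coefficient is optimal for integers $r\ge2$, and $C^1$ smoothness does not suffice.}

\begin{proof}
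Apply Lemma \ref{triangular} with $\chi$ the time coordinate and $s_*=(e,1)$. Here $\partial_{s_*}F$ is the identity, so $\Lambda\ge0$. Theorem \ref{main} with $c=0$ gives the extension.

For the remaining assertions, take a map $f_0:M\to M$ and let $f=f_0^H$ act on each site separately. Then $X_f=\hat M^H$, where $\hat M$ is the natural extension of $f_0$. For $\mu\in\M(\hat M,\Z)$, the product measure $\mu^H$ has the same $h$ and the same $\Lambda$ as $\mu$. For $\Lambda$, use Lemma \ref{det}(2) along product F\o lner sets. We claim that every symbolic extension $\pi$ of $X_f$ satisfies
\begin{equation}\label{lower}
h^\pi(\mu^H)\ge\hsex(\mu).
\end{equation}
Here $\hsex$ is the symbolic extension entropy function of $\hat M$, which is the minimal superenvelope \cite{BD}.

Let $M'$ be a principal zero-dimensional extension of $\hat M$ with a refining sequence of clopen partitions $(\CP_k)$. Then $(M')^H$ is a principal extension of $X_f$, by subadditivity of conditional entropy over the sites. The partitions $\CP_k$, read at the site $e$, give its entropy structure. For $\mu'\in\M(M',\Z)$ we have $h_k((\mu')^H)=h_k(\mu')$, and the map $\mu'\mapsto(\mu')^H$ is continuous. So this map pulls the superenvelope $h^\pi$ back to a superenvelope for $M'$, which proves \eqref{lower}.

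If $f_0$ is a $C^1$ diffeomorphism without a symbolic extension \cite{DN}, then by \eqref{lower} $X_f$ has none either. For an integer $r\ge2$ and $\eps>0$, Burguet \cite{Bur1} constructed a $C^r$ interval map $f_0$ with $\lambda=\log\|f_0'\|_\infty\ge\log2$ and $\sup\hsex\ge r\lambda/(r-1)-\eps$. For this map $h\le\lambda$ and $\Lambda\le\lambda$ (see Example \ref{thouless}). If $X_f$ has a symbolic extension with $h^\pi\le h+c'\Lambda$, where $c'\ge0$, then \eqref{lower} gives $r\lambda/(r-1)-\eps\le(1+c')\lambda$. A coefficient $c'$ valid for all lattices over $H$ is therefore at least $1/(r-1)$.
\end{proof}

\noindent\textbf{Theorem \ref{tail}.} \emph{The function $h+\Lambda/(r-1)$ is upper semicontinuous, and $u_1\le(\Lambda-\Lambda_*)/(r-1)$. In particular $h^*=0$ if $\Lambda$ is continuous or $F$ is $C^\infty$.}

\begin{proof}
The case $k=0$ of the proof of Theorem \ref{main} shows that $E$ is upper semicontinuous on $\M(X',G)$. By compactness, it is upper semicontinuous on $\M(X,G)$ too.

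By uniform equivalence, \eqref{theta} passes to any entropy structure of $X$: for large $k$ we have $\theta_k\le(\Lambda_t-\Lambda_*)/(r-1)+2\eps$. The right-hand side is upper semicontinuous, so it also bounds $u_1$. Letting $t,\eps\to0$ gives the bound on $u_1$, and Theorem \ref{seet}(2) gives the bound on $h^*$. The latter is zero if $\Lambda$ is continuous. If $F$ is $C^\infty$, we let $r\to\infty$, since $\Lambda$ is bounded and does not depend on $r$. In both cases Theorem \ref{seet}(2) provides a principal symbolic extension.
\end{proof}

\section{Final comments and examples}

\begin{exam}\label{thouless}
Let $H$ be trivial, so that $X_f$ is the natural extension of a single map. Put $A_j=D\varphi^j(x_0)$ and $\Phi=\{0,\dots,n-1\}$. Row reduction of $D_\Phi$ by a unitriangular matrix gives
$$J_\Phi^2=\det\sum_{j=0}^nA_j^*A_j.$$
This is at least $\det(1+A_n^*A_n)$. By Hadamard's inequality it is at most $C(x)\prod_i\sum_{j\le n}|A_jv_i|^2$, where $(v_i)$ is a basis adapted to the Oseledets filtration. So $\frac1n\log J_\Phi$ converges almost everywhere, and boundedly, to the sum of the positive Lyapunov exponents. By Lemma \ref{det}(2), $\Lambda(\mu)$ is the integral of this sum. A tubular retraction adds only exponents equal to $-\infty$.
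\end{exam}

\begin{exam}
Lemma \ref{triangular} also applies to stationary problems. Take the Frenkel--Kontorova equation $\sum_{|j-i|=1}(x_j-x_i)=V'(x_i)$ on $\Z^d$, with $V\in C^{r+1}$, and let $\chi$ be the first coordinate. Then $\Lambda\ge0$, so every compact invariant set of solutions has a symbolic extension. The same holds on the Heisenberg and lamplighter groups with their standard generators.
\end{exam}

\begin{exam}
Over an arbitrary amenable group, let $p=\sum_{s\in S}p_ss\in\Z G$ be injective on $\ell^2(G)$, with $e\in S$. The associated principal algebraic action is a $C^\infty$ system in $\mathbb C^G$, with equation $|z_e|\prod_s(z_s/|z_s|)^{p_s}-1=0$ near the torus. In polar coordinates its linearization is the direct sum of the identity and convolution by $p$. So $\Lambda$ is the constant $\log\det p$, which is finite \cite{LT}. Thus Theorem \ref{tail} contains both Buzzi's theorem and the principal case of the theorem of Chung and Zhang \cite{CZ} on asymptotic $h$-expansiveness of algebraic actions.
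\end{exam}

\begin{exam}\label{degenerate}
Every closed subset of $\R^2$ is the zero set of a $C^\infty$ function. Applying this to the graph, we see that every homeomorphism of a compact subset of $\R$ is conjugate to a $C^\infty$ system over $\Z$. Some of these have finite entropy and no symbolic extension \cite{BFF}. So smoothness of the equation alone implies nothing, and the lower bound on $\Lambda$ is needed.
\end{exam}

We have treated only interactions of finite range. We do not know how far the results extend to long-range couplings, or to dissipative partial differential equations on unbounded domains.

\end{document}
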